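# A functional central limit theorem for the giant component of general inhomogeneous random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the giant component of an inhomogeneous random graph with independent vertex types has Gaussian fluctuations for every irreducible, supercritical, square-integrable kernel on an arbitrary probability space. The limit holds for all square-integrable Hilbert-space-valued observables, and as a process in the edge density. The exponent 2 is optimal. We deduce this from a theorem for deterministic matrices that converge in the cut norm. That theorem also covers percolation on dense graph sequences, rank-one graphs with infinite-variance weights, and the uniformly grown random graph.

## 1. Introduction

Let $\kappa_n$ be a symmetric nonnegative $n\times n$ matrix with zero diagonal. Each edge $ij$ appears at an independent exponential time of rate $\kappa_n(i,j)/n$. Let $G_n(t)$ be the graph at time $t$, and let $C_n(t)$ be its largest component, with ties broken by a fixed rule.

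### Previous results

The law of large numbers for $|C_n(t)|$ is known for all irreducible integrable kernels, even under cut-norm convergence [2, 3, 4]. Central limit theorems have required much more structure.

- **Finitely many types.** The Erdős–Rényi case is due to Stepanov [13], and its process version to Enriquez, Faraud and Lemaire [7]. Finite types are treated by Neal [10] and Clancy [5], and at process level by Bhamidi, Budhiraja and Sakanaveeti [1]. The last paper leaves general type spaces open. Its Remark 6 asks which assumptions and convergence rates give a central limit theorem for percolation on dense graphs converging in the cut norm.
- **Rank one.** Clancy [6] proves a process limit when the empirical weight distribution converges together with its second moment.
- **Infinite rank.** Ma and Sun [9] prove Hilbert space limits for the type measure of the giant at a fixed time, for bounded kernels in two settings. Either the types are countable and their law satisfies $\sum_k\sqrt{\mu_k}<\infty$, or the kernel is $C^{2s}$ on a closed manifold of dimension less than $2s$.

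We remove boundedness, smoothness and all structure on the type space, and we obtain convergence of the whole process.

### New results

Identify $[n]$ with any partition of $[0,1]$ into $n$ measurable cells of measure $1/n$, so that vectors and matrices become step functions. Let $\kappa\in L^1([0,1]^2)$ be symmetric and nonnegative. Assume it is irreducible: it does not vanish a.e. on any $A\times A^c$ with $0<\operatorname{Leb}(A)<1$. Let $T_n,T$ be the integral operators with kernels $\kappa_n,\kappa$. Fix $J=[t_0,t_1]\subset(0,\infty)$ with $t_0\|T\|_{L^2\to L^2}>1$. This norm may be infinite, and $t_0=t_1$ is allowed.

Let $\rho_t$ be the maximal solution of $\rho=1-e^{-tT\rho}$, and put
$$\lambda_t=tT\rho_t,\qquad q_t=1-\rho_t=e^{-\lambda_t},\qquad w=1+\lambda_{t_0}.$$
Define $\rho_{n,t},\lambda_{n,t},q_{n,t},w_n$ in the same way from $T_n$. We assume:

**(A1)** $\|\kappa_n-\kappa\|_\square:=\|T_n-T\|_{L^\infty\to L^1}\to0$.

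**(A2)** The functions $\displaystyle u_n(x)=\int_0^1\frac{\kappa_n(x,y)^2}{w_n(x)w_n(y)}\,dy$ are uniformly integrable.

Since $w_n\ge1$, both conditions hold if $\kappa_n\to\kappa$ in $L^2$. They also hold if the $\kappa_n$ are uniformly bounded and converge in the cut norm.

A hat denotes division by $\sqrt{w_n}$ for a function on $[n]$, and by $\sqrt w$ for a limiting function. Let $\mathcal H$ be a separable real Hilbert space.

**Theorem 1.** *Assume (A1) and (A2). Let $f_n:[n]\to\mathcal H$ satisfy $\hat f_n\to\hat f$ in $L^2([0,1];\mathcal H)$. For $t\in J$, the equation*
$$g_t=f+tT(q_tg_t)\tag{1.1}$$
*has a unique solution with $\hat g_t\in L^2$. The processes*
$$X_n(t)=\frac1{\sqrt n}\Big(\sum_{i\in C_n(t)}f_n(i)-\sum_{i=1}^n\rho_{n,t}(i)f_n(i)\Big)$$
*converge in law in $D(J;\mathcal H)$ to a continuous centered Gaussian process $X$ with*
$$\mathbb E[X(s)\otimes X(t)]=\int g_s\otimes g_t\,\rho_s q_t,\qquad s\le t.$$

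For independent types we can center at the limit itself.

**Theorem 2.** *Let $(\mathcal S,\mu)$ be any probability space. Let $\kappa\in L^2(\mu\times\mu)$ be symmetric, nonnegative and irreducible, and let $f\in L^2(\mu;\mathcal H)$. Define $T,J,\rho_t,g_t$ on $(\mathcal S,\mu)$ as above. Let $\xi_1,\xi_2,\dots$ be independent with law $\mu$, and put $\kappa_n(i,j)=\kappa(\xi_i,\xi_j)$ for $i\ne j$. Then*
$$\frac1{\sqrt n}\Big(\sum_{i\in C_n(t)}f(\xi_i)-n\int f\rho_t\,d\mu\Big)$$
*converges in law in $D(J;\mathcal H)$ to a continuous centered Gaussian process with covariance*
$$\int g_s\otimes g_t\,\rho_s\,d\mu-\Big(\int g_s\rho_s\,d\mu\Big)\otimes\Big(\int g_t\rho_t\,d\mu\Big),\qquad s\le t.$$

The exponent 2 cannot be lowered, and (A2) cannot be omitted.

**Theorem 3.** *There is an irreducible kernel on a countable probability space that has $\|T\|>1$, has bounded row integrals, lies in $L^p$ for every $p<2$, and has the following property. With independent types, for every $\varepsilon>0$ and every centering $a_n$, even one depending on the types,*
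$$\limsup_n\mathbb P\big(\big||C_n(1)|-a_n\big|\ge n^{1-\varepsilon}\big)\ge\tfrac13 .$$

The weights in (A2) nevertheless admit several standard kernels outside $L^2$, as in (b) and (c) below.

**Corollary 4.** *Theorem 1 applies to the size of the giant in the following models.*

*(a) Bond percolation with probability $c/n$ on any sequence of $n$-vertex graphs converging in the cut metric to an irreducible graphon $W$ with $c\|T_W\|>1$.*

*(b) Rank-one graphs $\kappa_n(i,j)=\psi_n(i)\psi_n(j)$, when the empirical weight law converges to a law on $(0,\infty)$ together with its finite first moment. Here the theorem applies jointly to the size and the total weight of the giant.*

*(c) Graphs with edge rates $(i\wedge j)^{-\gamma}(i\vee j)^{\gamma-1}$, where $0\le\gamma<1$. The case $\gamma=0$ is the uniformly grown random graph.*

Part (a) answers the question in [1]: with the centering of Theorem 1, irreducibility suffices and no rate of convergence is needed. Part (b) replaces the second moment in [6] by the first. Section 6 recovers both main theorems of [9].

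### Method and conventions

We use Sellke's exponential thresholds [12], applied to central limit theorems by Scalia-Tomba [11]. A related dynamic encoding of rank-one graphs is used in [6]. Our martingales come from multiparameter optional sampling, in the spirit of Kurtz [8]. As in [9], we invert the branching operator outside the giant. In place of a Taylor expansion, we use an exact linear equation, (4.1), whose random coefficient is dominated by independent variables. This is what removes the regularity assumptions.

We use two published results.

**(F1)** [3, Theorems 6.1 and 6.2] If $\kappa$ is irreducible and $t\|T\|>1$, the only nonnegative solutions of $\rho=1-e^{-tT\rho}$ are $0$ and $\rho_t$, and $\rho_t>0$ a.e.

**(F2)** [4, Theorem 1.1] Suppose edges are independent with probabilities $p_{ij}$, and $(np_{ij})$ converges in the cut norm to an irreducible integrable kernel with survival function $\rho$. Then the largest component has $n\int\rho+o_{\mathbb P}(n)$ vertices, and the second largest has $o_{\mathbb P}(n)$.

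Write $\langle\phi,\psi\rangle=\int_0^1\phi\psi$, where one factor may be Hilbert-valued, and put $\bar\rho_t=\int\rho_t$. Functions also denote multiplication operators. Operators on $L^2$ act on Hilbert-valued $L^2$ with the same norm. Suprema in $t$ are over $J$. A *grid* is a finite subset of $J$ containing its endpoints. Sections 2–5 assume (A1) and (A2).

## 2. The fixed point and the dual operator

Approximating $\kappa$ in $L^1$ by finite sums of products of bounded functions shows that $T:L^\infty\to L^1$ is compact. Hence, for $t\in J$ and $\psi_n\ge0$,
$$\|\psi_n-tT(1-e^{-\psi_n})\|_1\to0\quad\Longrightarrow\quad\min(\|\psi_n\|_1,\|\psi_n-\lambda_t\|_1)\to0.\tag{2.1}$$
Indeed, $(\psi_n)$ is precompact in $L^1$, and by (F1) its limit points are $0$ or $\lambda_t$.

**Lemma 2.1.** *The map $t\mapsto\lambda_t$ is continuous in $L^1$, and $\sup_t\|\lambda_{n,t}-\lambda_t\|_1\to0$. In particular, $w_n\to w$ in $L^1$.*

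*Proof.* Maximal solutions are obtained by iteration from the constant $1$, so they are nondecreasing in $t$. They are right-continuous because a decreasing limit of solutions is a solution. Continuity of $\lambda_t$ follows from (2.1) and $\lambda_t\ge\lambda_{t_0}>0$. By monotonicity, it now suffices to prove convergence for fixed $t$. By (A1) and (2.1), we need only bound $\|\lambda_{n,t}\|_1$ away from zero.

For $0\le\phi\le1$, put
$$F_n(\phi)=\tfrac t2\langle\phi,T_n\phi\rangle-\int\Psi(\phi),\qquad\Psi(a)=a+(1-a)\log(1-a).$$
The function $\Psi$ is convex and nonnegative, with $\Psi(a)=a^2/2+O(a^3)$. Choose a bounded $\phi\ge0$ with $t\langle\phi,T\phi\rangle>\|\phi\|_2^2$. Evaluating at a small multiple of $\phi$ gives $\sup F_n\ge c>0$ for large $n$.

Averaging over cells does not decrease $F_n$, so the supremum is attained at a step function $\phi_n$. Since $\Psi'(a)=-\log(1-a)$, the first-order conditions give $\phi_n=1-e^{-tT_n\phi_n}$, including where $\phi_n=0$. Thus $\phi_n\le\rho_{n,t}$, and $\|\lambda_{n,t}\|_1\ge t\langle\phi_n,T_n\phi_n\rangle\ge2c$. ∎

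Put
$$B_n=w_n^{-1/2}T_nw_n^{-1/2},\quad B=w^{-1/2}Tw^{-1/2},\quad v_{n,t}=w_nq_{n,t},\quad v_t=wq_t .$$
Since $(1+a)e^{-a}\le1$, both $v_{n,t}$ and $v_t$ take values in $[0,1]$.

**Lemma 2.2.**

*(a) $B$ is Hilbert–Schmidt, and $\|B_n-B\|\to0$ in operator norm on $L^2$.*

*(b) $r:=\sup_t t\|\sqrt{v_t}B\sqrt{v_t}\|<1$.*

*(c) $(I-tBv_t)^{-1}$ exists and is norm-continuous in $t$. If $V_{n,t}$ are uniformly bounded and $\sup_t\|V_{n,t}-v_t\|_1\to0$, then $(I-tB_nV_{n,t})^{-1}\to(I-tBv_t)^{-1}$ in norm, uniformly in $t$.*

*Proof.* (a) Let $k_n,k$ be the kernels of $B_n,B$. Since $w_n^{-1/2}\to w^{-1/2}$ boundedly in measure, $\|k_n-k\|_\square\to0$. By (A2), $(k_n)$ is bounded in $L^2$. Its weak limit points equal $k$, so $k\in L^2$.

Let $\Delta=B_n-B$ and $d_n(x)=\|(k_n-k)(x,\cdot)\|_2$. The functions $d_n^2$ are uniformly integrable, and $|\Delta\phi|\le d_n$ whenever $\|\phi\|_2\le1$. Splitting $\Delta\phi$ according to whether $d_n\le M$ gives
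$$\|\Delta\|^3=\sup_{\|\phi\|_2\le1}|\langle\Delta\phi,\Delta(\Delta\phi)\rangle|\le M^2\|k_n-k\|_\square+2\|d_n\|_2^2\,\|d_n1_{\{d_n>M\}}\|_2 .$$
Let $n\to\infty$ and then $M\to\infty$.

(b) This is the usual comparison argument for the dual operator; compare [3, Theorem 6.7] and [9]. The operator $A=t\sqrt{v_t}B\sqrt{v_t}=t\sqrt{q_t}T\sqrt{q_t}$ is compact and self-adjoint with a nonnegative kernel. So $\|A\|$ is an eigenvalue with a nonnegative eigenfunction.

The function $\phi=\sqrt{q_t}\lambda_t$ is bounded and positive. Since $q_t\lambda_t<\rho_t$ and $T1>0$ a.e., we have $A\phi<\phi$ a.e. Pairing with the eigenfunction gives $\|A\|<1$. By dominated convergence, $A$ is continuous in $t$ in the Hilbert–Schmidt norm, so $r<1$.

(c) The operator $tBv_t$ is continuous in $t$ and has the same nonzero spectrum as $A$. Moreover,
$$\|B_nV_{n,t}-Bv_t\|\le C\|B_n-B\|+\|B(V_{n,t}-v_t)\|_{\rm HS}\to0$$
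uniformly in $t$. The claim follows from continuity of inversion. ∎

Equation (1.1) reads $(I-tBv_t)\hat g_t=\hat f$, so it has a unique solution.

## 3. The threshold construction

Let $\tau_1,\dots,\tau_n$ be independent standard exponential variables, and let $o$ be an independent uniform vertex. Call a set $S\ni o$ *$t$-closed* if $\tau_i>tT_n1_S(i)$ for all $i\notin S$. Intersections of $t$-closed sets are $t$-closed. Let $S_t$ be the smallest one, and put $\Lambda_t=tT_n1_{S_t}$. Both are nondecreasing and right-continuous in $t$, and
$$S_t=\{o\}\cup\{i:\tau_i\le\Lambda_t(i)\}.$$
Let $\mathcal F_t$ be generated by $o$, $S_t$ and the variables $\tau_i1\{\tau_i\le\Lambda_t(i)\}$.

**Lemma 3.1.**

*(a) The process $(S_t)$ has the law of the component of $o$ in the process $(G_n(t))$.*

*(b) The family $(\mathcal F_t)$ is a filtration. Given $\mathcal F_t$, the variables $\tau_i-\Lambda_t(i)$, over those $i$ with $\tau_i>\Lambda_t(i)$, are independent standard exponentials.*

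*Proof.* (a) Fix $s_1<\dots<s_m$ and explore both models in rounds, starting from $(S,s)=(\{o\},s_1)$. In the graph, a round adds all $i\notin S$ with a neighbour in $S$ in $G_n(s)$. In the threshold model, it adds all $i\notin S$ with $\tau_i\le sT_n1_S(i)$. If nothing is added, record $S$ and move to the next time. The recorded sets are the ones to be compared.

Let $(S',s')$ be the state in the previous round, initially $(\varnothing,0)$, and let $i\notin S$. In the graph, all we know about the edges at $i$ is that those to $S'$ are absent at time $s'$. In the threshold model, all we know about $\tau_i$ is that it exceeds $s'T_n1_{S'}(i)$. So in both models the vertices $i\notin S$ remain outside independently, with probabilities $\exp(s'T_n1_{S'}(i)-sT_n1_S(i))$.

(b) For fixed $S$, the event $\{S_t=S\}$ says that $S$ is $t$-closed and no proper subset is. It is therefore determined by $o$ and the variables $\tau_i1\{\tau_i\le tT_n1_S(i)\}$. Independence and lack of memory give the conditional law. On this event, the same variables determine $S_s\subset S$ for $s\le t$, so $\mathcal F_s\subset\mathcal F_t$. ∎

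Put $m_j(a)=1\{\tau_j\le a\}-\tau_j\wedge a$, so that $m_j(\infty)=1-\tau_j$. For $a\le b\le\infty$, the increment $m_j(b)-m_j(a)$ is centered with variance $e^{-a}-e^{-b}$. For a vector $\psi$, write $m(\psi)=(m_j(\psi(j)))_j$. Lemma 3.1(b) gives, for deterministic $\ell\ge0$,
$$\mathbb E[m_j(\infty)-m_j(\ell)\mid\mathcal F_t]=m_j(\Lambda_t(j)\vee\ell)-m_j(\ell).\tag{3.1}$$
The thresholds are conditionally independent given $\mathcal F_t$. Hence the variables (3.1) for distinct $j$ are orthogonal, and (3.1) still holds if we also condition on $\tau_i$ for some $i\ne j$. The same identities hold with $\lambda_{n,t}$ in place of $\Lambda_t$, for the filtration generated by the variables $\tau_i1\{\tau_i\le\lambda_{n,t}(i)\}$.

Define
$$\mathcal G=\{|S_{t_0}|\ge n\bar\rho_{t_0}/2\},\qquad\mathbb P^*=\mathbb P(\,\cdot\mid\mathcal G),\qquad h_t=\Lambda_t-\lambda_{n,t}.$$
Let $\Gamma_t$ consist of $o$ and all $i$ for which $\tau_i$ lies between $\lambda_{n,t}(i)$ and $\Lambda_t(i)$, endpoints included. Expectations are always taken under $\mathbb P$.

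**Lemma 3.2.**

*(a) $\mathbb P(\mathcal G)\to\bar\rho_{t_0}>0$. The law of $(C_n(t))_{t\in J}$ and the $\mathbb P^*$-law of $(S_t)_{t\in J}$ are at total variation distance $o(1)$.*

*(b) $\big(|S_{t_0}|+\sum_i\Lambda_{t_0}(i)\big)1_{\mathcal G^c}=O_{\mathbb P}(1)$.*

*(c) For each $t$, $\|(h_t)_+\|_1=o_{\mathbb P}(1)$. Also $\sup_t\big(\|h_t\|_1+\operatorname{Leb}(\Gamma_t)\big)=o_{\mathbb P^*}(1)$.*

*Proof.* (a) The kernel $n(1-e^{-t\kappa_n/n})$ differs from $t\kappa_n$ by $o(1)$ in $L^1$. Indeed, the region where both weights are at most $M$ contributes $O(M^2/n)$ by (A2). The rest contributes at most $2t\int_{\{w_n>M\}}T_n1$, which is uniformly small for large $M$ because $T_n1$ and $w_n$ converge in $L^1$. Thus (F2) applies to each $G_n(t)$.

Take a grid on which the increments of $\bar\rho$ are less than $\bar\rho_{t_0}/2$. With high probability, the largest components at the grid points are nested. Let $t$ lie between adjacent grid points $s<s'$. A component of $G_n(t)$ not containing $C_n(s)$ lies in $C_n(s')\setminus C_n(s)$ or in a non-largest component of $G_n(s')$. So it is smaller than $C_n(s)$. Hence, with high probability, $C_n(t)\supset C_n(t_0)$ for all $t\in J$.

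In the graph, the event corresponding to $\mathcal G$ agrees with $\{o\in C_n(t_0)\}$ up to probability $o(1)$. Conditioning on the latter event biases the graph process by $|C_n(t_0)|/\mathbb E|C_n(t_0)|$, which tends to $1$ in $L^1$. Lemma 3.1(a) now gives (a).

(b) Suppose $|S_{t_0}|1_{\mathcal G^c}$ is not tight. Then there are $\varepsilon>0$ and $k_n\to\infty$ such that, along a subsequence and with probability at least $\varepsilon$, at least $\varepsilon n$ vertices lie in non-largest components of size at least $k_n$.

Add each possible edge independently with probability $\delta/n$. Each such component joins $C_n(t_0)$ with probability $1-o(1)$. By (F2), the survival function of $t_0\kappa+\delta$ has integral at least $\bar\rho_{t_0}+\varepsilon$ for every $\delta>0$. But as $\delta\downarrow0$, these functions decrease to a solution for $t_0\kappa$. This contradicts maximality.

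Finally, a given vertex lies in a component of size at most $K$ containing $o$ with probability at most $K/n$. Hence $\mathbb E[\sum_i\Lambda_{t_0}(i);|S_{t_0}|\le K]\le t_0K\|T_n1\|_1$, which completes (b).

(c) For any functions $\psi,\psi'$ and any $\delta>0$,
$$\operatorname{Leb}\{\tau\text{ lies between }\psi\text{ and }\psi'\}\le\operatorname{Leb}\{|\tau-\psi|\le\delta\}+\|\psi-\psi'\|_1/\delta.\tag{3.2}$$
For deterministic $\psi$, independence across cells and Chebyshev's inequality bound the first term on the right by $2\delta+o_{\mathbb P}(1)$. They also give $\langle\chi,1\{\tau\le\psi\}-1+e^{-\psi}\rangle=o_{\mathbb P}(1)$ for $\psi\ge0$ and bounded $\chi$.

Fix $t$. By (A1) and compactness of $T$, for large $n$ every function $tT_n1_S$ is within $\delta^2$ in $L^1$ of one of finitely many fixed $\psi\ge0$. Therefore
$$|\langle\chi,1_{S_t}-1+e^{-\Lambda_t}\rangle|\le(3\delta+\delta^2)\|\chi\|_\infty+o_{\mathbb P}(1).$$
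Since $\delta$ is arbitrary, finite-rank approximation of $T$ gives $\|\Lambda_t-tT(1-e^{-\Lambda_t})\|_1=o_{\mathbb P}(1)$. By (2.1) and Lemma 2.1, $\min(\|\Lambda_t\|_1,\|h_t\|_1)=o_{\mathbb P}(1)$. This proves the first claim.

On $\mathcal G$, the quantity $\|\Lambda_t\|_1=t\int_{S_t}T1+o(1)$ is bounded away from zero, because $T1>0$ a.e. Thus $\|h_t\|_1=o_{\mathbb P^*}(1)$. Monotonicity and Lemma 2.1 make this uniform in $t$. For the bound on $\Gamma_t$, apply (3.2) with $\psi=\lambda_s$ at the points $s$ of a fine grid, and with $\psi'=\Lambda_t$ and $\psi'=\lambda_{n,t}$ for nearby $t$. ∎

## 4. Linearization

### An exact linear equation

Define the random vectors
$$Z_t=1_{S_t}-\rho_{n,t},\qquad\eta_t=1\{\tau\le\lambda_{n,t}\}-\rho_{n,t},\qquad\zeta_t=m(\Lambda_t)-m(\lambda_{n,t}),$$
$$\sigma_t=1_{S_t}-1\{\tau\le\Lambda_t\},\qquad D_t=\int_0^11\{\tau>(1-a)\lambda_{n,t}+a\Lambda_t\}\,da .$$
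The coordinates of $\eta$ are independent, and $\sigma_t$ is either $0$ or $1_{\{o\}}$. Put $Y_t=\eta_t+\zeta_t+\sigma_t$. Since $D_th_t=\tau\wedge\Lambda_t-\tau\wedge\lambda_{n,t}$, we have exactly
$$Z_t=Y_t+D_th_t,\qquad h_t=tT_nZ_t.\tag{4.1}$$
We have $D_t\le1$, and $\Lambda_t\ge0$ gives $\lambda_{n,t}D_t\le\tau$. Therefore
$$0\le V_t:=w_nD_t\le\Theta:=1+\tau.\tag{4.2}$$
Outside $\Gamma_t$, we have $D_t=1\{\tau>\lambda_{n,t}\}$ and $Z_t=\eta_t$.

For a scalar or Hilbert-valued vector $\psi$, define the random seminorm
$$N(\psi)=\sqrt n\,\big\|\sqrt{\Theta/w_n}\;T_n\psi\big\|_2=\Big(\sum_i\frac{\Theta_i}{w_n(i)}\|T_n\psi(i)\|^2\Big)^{1/2}.$$

**Lemma 4.1.** *There is a constant $K$ such that, with $\mathbb P^*$-probability tending to one, $N(Z_t)\le KN(Y_t)$ for all $t\in J$.*

*Proof.* For bounded $\chi\ge0$, the variable $\langle\chi,w_n1\{\tau>\lambda_{n,t}\}\rangle$ has mean $\langle\chi,v_{n,t}\rangle$. Its variance is $O(1/n)$, since $w_n1\{\tau>\lambda_{n,t}\}\le\Theta$. It is monotone in $t$, so
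$$\sup_t|\langle\chi,w_n1\{\tau>\lambda_{n,t}\}-v_t\rangle|=o_{\mathbb P}(1).\tag{4.3}$$
Lemma 3.2(c) and (4.2) then give $\sup_t|\langle\chi,V_t-v_t\rangle|=o_{\mathbb P^*}(1)$. This extends to every $\chi\in L^1$, because $\mathbb E\int|\chi|\Theta=2\|\chi\|_1$.

Let $B'=\sum_{l\le m}\beta_l\varphi_l\otimes\varphi_l$ be a spectral truncation of $B$. The norm of $\sqrt{V_t}B'\sqrt{V_t}$ is a continuous function of the Gram matrix $(\langle\varphi_k\varphi_l,V_t\rangle)_{k,l\le m}$. So it converges in $\mathbb P^*$-probability to $\|\sqrt{v_t}B'\sqrt{v_t}\|$, uniformly in $t$.

For the remainder $\Delta=B_n-B'$,
$$\|\sqrt{V_t}\Delta\sqrt{V_t}\|\le\|\sqrt\Theta\Delta\sqrt\Theta\|\le M\|\Delta\|+2\|1_{\{\Theta>M\}}\sqrt\Theta\Delta\sqrt\Theta\|_{\rm HS}.$$
The Hilbert–Schmidt norm of $\Delta$ is bounded uniformly in $n$ and $m$. Hence the last norm has second moment at most $C(\mathbb E[\Theta_1^2;\Theta_1>M])^{1/2}$. Choose $M$, then $m$, then $n$ large, and use Lemma 2.2. With $\mathbb P^*$-probability tending to one,
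$$\sup_t t\|\sqrt{V_t}B_n\sqrt{V_t}\|\le\frac{1+r}2,\qquad\|\sqrt\Theta B_n\sqrt\Theta\|\le2\|B\|+1.$$
The second bound follows by the same argument with $(\Theta,2)$ in place of $(V_t,v_t)$.

By (4.1), $\hat h_t=z+tB_nV_t\hat h_t$, where $z=tw_n^{-1/2}T_nY_t$. Multiplying by $\sqrt{V_t}$ gives $\|\sqrt{V_t}\hat h_t\|_2\le\frac2{1-r}\|\sqrt\Theta z\|_2$. Multiplying instead by $\sqrt\Theta$, and using this bound, gives $\|\sqrt\Theta\hat h_t\|_2\le K\|\sqrt\Theta z\|_2$. This is the claim. ∎

### Bounds on the noise

**Lemma 4.2.** *Let $(c_j,\alpha_j)$ be independent pairs. Here $c_j$ is a square-integrable Hilbert-valued variable, and the $\alpha_j$ are càdlàg $[0,1]$-valued functions on an interval, all nondecreasing or all nonincreasing. Put $\alpha_j^*=\sup\alpha_j$ and $U(t)=\sum_j(c_j\alpha_j(t)-\mathbb E[c_j\alpha_j(t)])$. Then*
$$\mathbb E\sup\|U\|^2\le16\sum_j\mathbb E[\|c_j\|^2\alpha_j^*].$$
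*If all $\|c_j\|\le1$, then also $\mathbb E\sup\|U\|^4\le C(a+a^2)$, where $a=\sum_j\mathbb E\alpha_j^*$.*

*Proof.* By Jensen's inequality, we may replace $\alpha_j(t)$ by $1\{\upsilon_j\le\alpha_j(t)\}$, with independent uniform variables $\upsilon_j$. Symmetrize with independent signs. Given everything except the signs, the sums run over nested sets and so form a martingale. For $p=2,4$, Doob's inequality gives
$$\mathbb E\sup\|U\|^p\le C_p\,\mathbb E\Big(\sum_j\|c_j\|^21\{\upsilon_j\le\alpha_j^*\}\Big)^{p/2},$$
with $C_2=16$. Both bounds follow. ∎

Vertices of large weight need a truncation. For $R\ge1$, put
$$\ell_R=\tfrac12\lambda_{n,t_0}1\{w_n>R\},\qquad\zeta^R_t=m(\Lambda_t\vee\ell_R)-m(\lambda_{n,t}),\qquad W_R=2+w_n1\{w_n\le R\}.$$
Note that $w_ne^{-\ell_R}\le W_R$. Let
$$H=\max\{w_n(j):\Lambda_{t_0}(j)<\tfrac12\lambda_{n,t_0}(j)\},\qquad\max\varnothing=1.$$
On $\{H\le R\}$, we have $\zeta_t=\zeta_t^R$ for all $t\in J$.

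For $\psi\in\{\eta,\zeta^R\}$ and deterministic Hilbert-valued $c_j$,
$$\mathbb E\sup_t\Big\|\sum_jc_j\psi_t(j)\Big\|^2\le16\sum_j\|c_j\|^2\frac{W_R(j)}{w_n(j)}.\tag{4.4}$$
For $\eta$, apply Lemma 4.2 with $\alpha_j(t)=1\{\tau_j>\lambda_{n,t}(j)\}$ and use $q_{n,t_0}\le1/w_n$. For $\zeta^R$, identity (3.1) expresses the sum as the difference of two martingales, each in its own filtration. Both are closed by $\sum_jc_j(m_j(\infty)-m_j(\ell_R(j)))$, so Doob's inequality applies.

If $c_i=0$, the same proof gives (4.4) conditionally on $\tau_i$. Take $c_j=\kappa_n(i,j)/n$, multiply by $\Theta_i/w_n(i)$, and sum over $i$. This yields
$$\mathbb E\sup_tN(\psi_t)^2\le32\int u_nW_R,\qquad\psi\in\{\eta,\zeta^R\}.\tag{4.5}$$
The root is negligible, since $\mathbb EN(1_{\{o\}})\le n^{-1/2}\int\sqrt{2u_nw_n}\to0$.

**Lemma 4.3.** *Both $H$ and $\sup_tN(Z_t)$ are $O_{\mathbb P^*}(1)$.*

*Proof.* Suppose $H>2$ is attained at $j$. Then $|h_{t_0}(j)|\ge(H-1)/2\ge H/4$, so $t_0^2N(Z_{t_0})^2\ge H/16$.

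Work on the event of Lemma 4.1 intersected with $\{N(1_{\{o\}})\le1\}$. For large $R$, the condition $R/2<H\le R$ then forces $N(\eta_{t_0}+\zeta^R_{t_0})^2\ge cR$. Apply Markov's inequality and (4.5), and sum over $R=2^k$:
$$\mathbb P^*(H>2^{k_0})\le o(1)+C\sum_{k>k_0}2^{-k}\int u_nW_{2^k}\le o(1)+4C\int u_n\min(1,2^{-k_0}w_n).$$
By (A2) and the $L^1$ bound on $w_n$, the last integral tends to zero as $k_0\to\infty$, uniformly in $n$. Thus $H$ is tight. Lemma 4.1 and (4.5), used on $\{H\le R\}$, give the second claim. ∎

### The remainder

By (4.1),
$$e_t:=Z_t-q_{n,t}h_t-\eta_t=\sigma_t+\zeta_t+(D_t-q_{n,t})h_t .$$

**Proposition 4.4.** *Let $\phi_n$ be deterministic maps from $[n]$ to a separable Hilbert space, such that the functions $\|\hat\phi_n(\cdot)\|^2$ are uniformly integrable. Then*
$$\sup_t\sqrt n\,\|\langle\phi_n,e_t\rangle\|=o_{\mathbb P^*}(1).$$

*Proof.* The contribution of $\sigma_t$ is at most $n^{-1/2}\|\phi_n(o)\|$. Its mean is at most $n^{-1/2}\|\hat\phi_n\|_2\|w_n\|_1^{1/2}\to0$. For the other terms, (4.4) and (4.2) give
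$$\mathbb E\sup_tn\|\langle\phi_n,\zeta_t^R\rangle\|^2\le16(R+2)\|\hat\phi_n\|_2^2,$$
$$\sqrt n\,\|\langle\phi_n,(D_t-q_{n,t})h_t\rangle\|\le t_1\|\sqrt\Theta\hat\phi_n\|_2\,N(Z_t).$$
By Lemma 4.3, these terms are small in probability whenever $\|\hat\phi_n\|_2$ is small. Uniform integrability therefore lets us discard the set where $\sqrt{w_n}\|\phi_n\|$ is large. After rescaling, we may assume $\sqrt{w_n}\|\phi_n\|\le1$ everywhere.

*Step 1: the term $\zeta_t$ at a fixed time.* Write $\zeta_t=a-b$, where
$$a=m(\Lambda_t\vee\lambda_{n,t})-m(\lambda_{n,t}),\qquad b=m(\Lambda_t\vee\lambda_{n,t})-m(\Lambda_t).$$
The coordinates of $a$ are orthogonal by (3.1), and
$$|a|\le1\{\lambda_{n,t}<\tau\le\Lambda_t\}+\tau\wedge(h_t)_+\le\Theta .$$
Lemma 3.2(c) and (3.2) give $\|a\|_1=o_{\mathbb P}(1)$. Domination by $\Theta$ then gives $n\mathbb E\|\langle\phi_n,a\rangle\|^2\le\mathbb E\|a\|_2^2\to0$.

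Given $\mathcal F_t$, the coordinates $b_j$ are independent and centered, with variances at most $|h_t(j)|$. So the conditional second moment of $\sqrt n\langle\phi_n,b\rangle$ is at most $\|h_t\|_1$. Since $\mathcal G\in\mathcal F_t$, we conclude that $\sqrt n\langle\phi_n,\zeta_t\rangle=o_{\mathbb P^*}(1)$.

*Step 2: uniformity in time.* Put $M_t=\sqrt n\langle\phi_n,m(\Lambda_t)\rangle$ and $M'_t=\sqrt n\langle\phi_n,m(\lambda_{n,t})\rangle$. Both are martingales closed by $\sqrt n\langle\phi_n,1-\tau\rangle$, which is bounded in $L^6(\mathbb P)$. By Step 1, $(M_t-M'_t)1_{\mathcal G}\to0$ in $L^4(\mathbb P)$ for each $t$.

For $s<s'$ in $J$, apply Doob's inequality to $(M_t-M_s)1_{\mathcal G}$ and to $M'_t-M'_s$. This gives
$$\limsup_n\mathbb E\Big[1_{\mathcal G}\sup_{s\le t\le s'}\|M_t-M'_t\|^4\Big]\le C\limsup_n\mathbb E\|M'_{s'}-M'_s\|^4\le C'(\bar\rho_{s'}-\bar\rho_s)^2.$$
The last inequality is the fourth-moment bound for a sum of independent centered variables. Sum over the intervals of a grid and let the mesh tend to zero. Since $\bar\rho$ is continuous and monotone, $\sup_t\|M_t-M'_t\|=o_{\mathbb P^*}(1)$.

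*Step 3: the term $(D_t-q_{n,t})h_t$.* Put $Q(\psi,\psi')=\sqrt n\langle\phi_n\psi,T_n\psi'\rangle$. The remaining contribution is $tQ(D_t-q_{n,t},Z_t)$. Cauchy–Schwarz and symmetry of $T_n$ give
$$\|Q(\psi,\psi')\|\le\|\psi\|_2N(\psi'),\qquad\|Q(\psi,\psi')\|\le N(\phi_n\psi)\|\sqrt{w_n}\psi'\|_2.$$
Fix a grid, and let $s=s(t)$ be the last grid point not exceeding $t$. Then
$$Q(D_t-q_{n,t},Z_t)=Q(D_t-q_{n,t}+\eta_s,Z_t)-Q(\eta_s,Z_t-\eta_s)-Q(\eta_s,\eta_s).$$
Both $|D_t-q_{n,t}+\eta_t|$ and $|Z_t-\eta_t|$ are at most $1_{\Gamma_t}$. So the first two terms together have norm at most
$$\delta_n\Big(\sup_tN(Z_t)+\sup_tN(\phi_n\eta_t)\Big),\qquad\delta_n=\sup_t\big\|\sqrt{w_n}\,(1_{\Gamma_t}+|\eta_t-\eta_{s(t)}|)\big\|_2.$$
The factor in parentheses does not depend on the grid. It is $O_{\mathbb P^*}(1)$ by Lemma 4.3 and the proof of (4.5) with $R=1$.

Between adjacent grid points $s<s'$, we have
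$$|\eta_t-\eta_s|^2\le1\{\lambda_{n,s}<\tau\le\lambda_{n,s'}\}+\rho_{n,s'}-\rho_{n,s}.$$
Hence (4.3), Lemma 3.2(c) and uniform integrability of $w_n$ give
$$\delta_n\le\max_{s,s'}\big(2\|v_s-v_{s'}\|_1\big)^{1/2}+o_{\mathbb P^*}(1).$$
The maximum, over adjacent grid points, tends to zero with the mesh.

Finally, the variables $\eta_s(i)$ are independent and centered, with variances at most $1/w_n(i)$. Since $\kappa_n$ has zero diagonal, $\mathbb E\|Q(\eta_s,\eta_s)\|^2\le2n^{-1}\int u_n\to0$ at each grid point. ∎

## 5. Proof of Theorem 1

By Lemma 3.2(a), it suffices to find the limit of $\sqrt n\langle f_n,Z_t\rangle$ under $\mathbb P^*$.

**Reduction to independent summands.** For large $n$, define
$$\hat g_{n,t}=(I-tB_nv_{n,t})^{-1}\hat f_n,\qquad p_{n,t}=tv_{n,t}\hat g_{n,t}.$$
By Lemma 2.2(c), these converge in $L^2$, uniformly in $t$, to the continuous curves $\hat g_t$ and $tv_t\hat g_t$. Since $g_{n,t}=f_n+tT_n(q_{n,t}g_{n,t})$, every vector $\psi$ satisfies
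$$\langle g_{n,t},\psi\rangle=\langle f_n,\psi\rangle+\langle p_{n,t},w_n^{-1/2}T_n\psi\rangle.\tag{5.1}$$

Apply Proposition 4.4 to $f_n$, and also to $\phi_n(j)=\kappa_n(\cdot,j)/\sqrt{w_n(\cdot)}\in L^2[0,1]$. For the latter, $\|\hat\phi_n(j)\|^2=u_n(j)$ and $\langle\phi_n,\psi\rangle=w_n^{-1/2}T_n\psi$. By (5.1), $\sup_t\sqrt n\|\langle g_{n,t},e_t\rangle\|=o_{\mathbb P^*}(1)$. Also $\langle f_n,Z_t\rangle=\langle g_{n,t},Z_t-q_{n,t}h_t\rangle$. Therefore, uniformly in $t$,
$$\sqrt n\langle f_n,Z_t\rangle=L_n(t)+o_{\mathbb P^*}(1),\qquad L_n(t)=\frac1{\sqrt n}\sum_ig_{n,t}(i)\eta_t(i).\tag{5.2}$$

**Tightness.** Call a sequence of processes *C-tight* if it is tight and all its limits are continuous. This property is preserved under uniform approximation in probability.

Fix $s$ and consider $t\mapsto\sqrt n\langle g_{n,s},\eta_t\rangle$. Since $\hat g_{n,s}$ converges in $L^2$, (4.4) lets us replace $g_{n,s}$, with arbitrarily small error, by uniformly bounded vectors with values in a fixed finite-dimensional subspace. For these, Lemma 4.2 bounds the fourth moment of the oscillation on $[a,b]$ by $C(\bar\rho_b-\bar\rho_a)^2+o(1)$. Summing over a fine grid proves C-tightness.

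Now replace $g_{n,t}$ in $L_n$ by its linear interpolation on a grid. The resulting process is C-tight. By (5.1), the error is at most $\sup_tN(\eta_t)=O_{\mathbb P}(1)$ times the maximal $L^2$ interpolation error of $p_{n,t}$. The latter is small for fine grids and large $n$. So $L_n$ is C-tight under $\mathbb P$, and hence under $\mathbb P^*$.

**Finite-dimensional laws.** For $s\le t$, we have $\mathbb E[\eta_s(i)\eta_t(i)]=\rho_{n,s}(i)q_{n,t}(i)$. Thus
$$\mathbb E[L_n(s)\otimes L_n(t)]=\int\hat g_{n,s}\otimes\hat g_{n,t}\,\rho_{n,s}v_{n,t}\longrightarrow\int g_s\otimes g_t\,\rho_sq_t.$$
Let $L=L(\tau)$ be a finite sum of continuous linear functionals of values of $L_n$. By the truncation above, we may assume that $\sqrt nL$ is a sum of uniformly bounded centered functions of the individual $\tau_i$. Then $\mathbb Ee^{\mathrm iL}-e^{-\operatorname{Var}(L)/2}\to0$.

It remains to show that conditioning on $\mathcal G$ does not change this limit. Let $\tilde\tau$ be an independent copy of $\tau$. Put $\tau_j'=\tilde\tau_j$ if $j\in S_{t_0}$ or $\tilde\tau_j\le\Lambda_{t_0}(j)$, and put $\tau'_j=\tau_j$ otherwise. By Lemma 3.1(b), $\tau'$ has the law of $\tau$ and is independent of $\mathcal F_{t_0}$.

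Given $\mathcal F_{t_0}$, the expected number of changed coordinates is at most $|S_{t_0}|+\sum_j\Lambda_{t_0}(j)$. Lemma 3.2(b) therefore gives $(L(\tau)-L(\tau'))1_{\mathcal G^c}=o_{\mathbb P}(1)$. Hence
$$\mathbb E[e^{\mathrm iL};\mathcal G^c]=\mathbb P(\mathcal G^c)\,\mathbb Ee^{\mathrm iL}+o(1).$$
Subtracting this from $\mathbb Ee^{\mathrm iL}$ shows that $L$ has the same limit under $\mathbb P^*$. Together with (5.2), this proves Theorem 1. ∎

## 6. Vertex types and centering

**Lemma 6.1.** *In the setting of Theorem 1, let $\tilde\lambda_{n,t}\ge0$ be vectors converging to $\lambda_t$ in measure, uniformly in $t$. Put $\tilde\rho_{n,t}=1-e^{-\tilde\lambda_{n,t}}$ and $b_{n,t}=\sqrt n(tT_n\tilde\rho_{n,t}-\tilde\lambda_{n,t})$. Then, uniformly in $t$,*
$$\sqrt n\langle f_n,\rho_{n,t}-\tilde\rho_{n,t}\rangle=\langle q_tg_t,b_{n,t}\rangle+o(1)\|b_{n,t}\|_2.$$

*Proof.* Let $h=\sqrt n(\lambda_{n,t}-\tilde\lambda_{n,t})$ and $D=\int_0^1e^{-a\lambda_{n,t}-(1-a)\tilde\lambda_{n,t}}\,da$. Then $\sqrt n(\rho_{n,t}-\tilde\rho_{n,t})=Dh$ and $h=b_{n,t}+tT_n(Dh)$. The function $V=w_nD$ is at most $2$, and it converges to $v_t$ in measure, uniformly in $t$. The operator $V(I-tB_nV)^{-1}$ is self-adjoint, so
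$$\langle f_n,Dh\rangle=\big\langle w_n^{-1/2}V(I-tB_nV)^{-1}\hat f_n,\;b_{n,t}\big\rangle.$$
By Lemma 2.2(c), the first factor converges in $L^2$ to $q_tg_t$, uniformly in $t$. ∎

### Proof of Theorem 2

The functions $\kappa$ and $f$ depend on only countably many measurable subsets of $\mathcal S$. So we may assume that $\mu$ is a Borel measure on $[0,1]$. Let $\mu_n$ be the empirical law of the types, and put $\mathbb G_n=\sqrt n(\mu_n-\mu)$.

Let $\pi_n,\pi$ be the quantile functions of $\mu_n,\mu$. Order the cells so that $\pi_n=\xi_i$ on cell $i$, and pull back all limiting objects by $\pi$. This preserves irreducibility, the norm of $T$, and the equations for $\rho_t$ and $g_t$.

Almost surely, $\pi_n\to\pi$ a.e. Approximate by continuous functions, and use the strong laws for averages and U-statistics. This gives, almost surely and in $L^2$,
$$\kappa_n\to\kappa\circ(\pi,\pi),\qquad f\circ\pi_n\to f\circ\pi,\qquad\lambda_t\circ\pi_n\to\lambda_t\circ\pi,$$
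the last for $t$ in a countable dense set containing $t_0,t_1$. By monotonicity, the last convergence is uniform over $J$ in $L^1$.

Theorem 1 therefore applies conditionally on almost every type sequence. The limiting law of $X_n$ does not depend on that sequence. The process in Theorem 2 equals
$$X_n(t)+\sqrt n\langle f_n,\rho_{n,t}-\rho_t\circ\pi_n\rangle+\mathbb G_n(f\rho_t),\tag{6.1}$$
where $f_n=f\circ\pi_n$. We apply Lemma 6.1 to the middle term, with $\tilde\lambda_{n,t}(i)=\lambda_t(\xi_i)$.

Keeping $\rho_t$ fixed, define for any $K\in L^2(\mu\times\mu)$
$$b^K_{n,t}(i)=t\sqrt n\Big(\frac1n\sum_{j\ne i}K(\xi_i,\xi_j)\rho_t(\xi_j)-\int K(\xi_i,\cdot)\rho_t\,d\mu\Big),$$
$$c^K_{n,t}(x)=t\,\mathbb G_n\big(K(\pi(x),\cdot)\rho_t\big).$$
Thus $b_{n,t}=b^\kappa_{n,t}$. Apply Lemma 4.2 conditionally on $\xi_i$ to the first expression, and with values in $L^2$ to the second. This gives
$$\mathbb E\sup_t\big(\|b^K_{n,t}\|_2^2+\|c^K_{n,t}\|_2^2\big)\le C\|K\|_2^2.$$
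If $K(x,y)=\psi(x)\chi(y)$ with $\psi,\chi$ continuous, then
$$b^K_{n,t}-c^K_{n,t}=t(\psi\circ\pi_n-\psi\circ\pi)\,\mathbb G_n(\chi\rho_t)+O(n^{-1/2}).$$
By linearity and density, $\sup_t\|b^K_{n,t}-c^K_{n,t}\|_2=o_{\mathbb P}(1)$ for every $K$. So the last two terms in (6.1) equal, up to a uniform $o_{\mathbb P}(1)$,
$$\langle q_tg_t,c^\kappa_{n,t}\rangle+\mathbb G_n(f\rho_t)=\mathbb G_n(g_t\rho_t).$$

This process is a continuous linear image of $t\mapsto\mathbb G_n(F\rho_t)$, where $F(y)=(f(y),\kappa(\cdot,y))\in\mathcal H\oplus L^2(\mu)$. Approximating $F$ by simple functions and using Lemma 4.2 proves C-tightness, as in Section 5. The ordinary central limit theorem gives its finite-dimensional limits.

Since it depends only on the types, this process is asymptotically independent of $X_n$. Adding the two covariances, and using $\rho_sq_t+\rho_s\rho_t=\rho_s$, completes the proof. ∎

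### The theorems of Ma and Sun

Take $t=1$ and $f(x)=\delta_x$, with values in the weighted sequence space or the negative Sobolev space of [9]. Write $\mathsf K_k\nu=\int k(\cdot,y)\,\nu(dy)$. Their operator is $\mathsf J\nu=\nu-q(\mathsf K_\kappa\nu)\mu$, and $g(x)=\mathsf J^{-1}\delta_x$ solves (1.1).

Theorem 2 thus extends their two results for independent types to all irreducible supercritical $L^2$ kernels. For sequence weights $\omega_k$, it needs only $\sum_k\omega_k\mu_k<\infty$, and not their condition $\sum_k\omega_k^{-1}<\infty$.

Their two main theorems concern deterministic types $x_i$, with $\sqrt n(\mu_n-\mu)\to\beta$ and a first-order kernel perturbation $n^{-1/2}\kappa'$. Choose $\pi_n\to\pi$ by Skorokhod representation. Their assumptions give $L^2$ convergence of the kernels and of $f\circ\pi_n$, so Theorem 1 applies and yields their covariance.

With $\tilde\lambda_n(i)=\lambda(x_i)$, their assumptions also give $b_n(i)=b(x_i)+o(1)$ uniformly, where $b=\mathsf K_\kappa(\rho\beta)+\mathsf K_{\kappa'}(\rho\mu)$ is bounded and continuous. Lemma 6.1 then yields their mean:
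$$\rho\beta+\mathsf J^{-1}(qb\mu)=\mathsf J^{-1}\big(\rho\beta+q\,\mathsf K_{\kappa'}(\rho\mu)\,\mu\big).$$

## 7. Examples and sharpness

### Proof of Corollary 4

(a) Let $\kappa_n$ be $-n\log(1-c/n)$ times the adjacency matrix, and take $t=1$. These kernels are uniformly bounded. For a suitable choice of cells, they converge to $cW$ in the cut norm.

(b) After sorting the weights, $\psi_n\to\psi>0$ in $L^1$. In particular $\max_i\psi_n(i)=o(n)$, and $\kappa_n\to\psi\otimes\psi$ in $L^1$. Lemma 2.1 uses only (A1), so uniformly in $i$,
$$\lambda_{n,t_0}(i)=t_0\psi_n(i)\big(\langle\psi,\rho_{t_0}\rangle+o(1)\big)\ge c\psi_n(i).$$
Hence $u_n\le C\psi_n$, which gives (A2). For $f_n=(1,\psi_n)$, we have $\|\hat f_n(i)\|^2\le1+C\psi_n(i)$. So $\hat f_n$ converges in $L^2$.

(c) Here $\kappa(x,y)=(x\wedge y)^{-\gamma}(x\vee y)^{\gamma-1}$ and $\kappa_n(i,j)=\kappa(i/n,j/n)$ for $i\ne j$. The kernel $\kappa$ lies in $L^1$ but not in $L^2$. We have $\kappa_n\le\kappa$ and $\kappa_n\to\kappa$ a.e., which gives (A1).

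Since $\kappa_n\ge1$ off the diagonal, Lemma 2.1 gives $\min_i\rho_{n,t_0}(i)\ge c$ for large $n$. Thus $w_n\ge c(1+T_n1)$. Summing over $j>i$ gives
$$w_n(i)\ge c(n/i)^\gamma\quad(\gamma>0),\qquad w_n(i)\ge c\,(1+\log(n/i))\quad(\gamma=0).$$
For $x<y$, the integrand in (A2) is therefore at most
$$Cx^{-\gamma}y^{3\gamma-2}\quad(\gamma>0),\qquad Cy^{-2}(1+\log(1/y))^{-2}\quad(\gamma=0).$$
Both bounds are integrable on $\{0<x<y<1\}$, so (A2) holds. ∎

### Proof of Theorem 3

Take types $k\ge0$ with $\mu_k=2\cdot3^{-k-1}$, and put $n_k=3^{k^2}$. Define
$$\kappa(k,k)=\frac2{\mu_k}\quad(k\ge0),\qquad\kappa(0,k)=\kappa(k,0)=\frac1{n_k\mu_0\mu_k}\le\frac94\quad(k\ge1),$$
and let $\kappa=0$ elsewhere. This kernel is irreducible, has $\|T\|\ge2$, and has row integrals less than $5$. It lies in $L^p$ for $p<2$, because $\sum_k\mu_k^{2-p}<\infty$.

Let $n=n_k$ and $k\to\infty$. The vertices of type $0$, and those of type $k$, each induce an Erdős–Rényi graph of mean degree $2+o_{\mathbb P}(1)$. Their largest components $A_0$ and $A_k$ have sizes $(\theta+o_{\mathbb P}(1))n\mu_0$ and $(\theta+o_{\mathbb P}(1))n\mu_k$, where $\theta=1-e^{-2\theta}>3/4$. With high probability $|A_0|>n/2$, so $C_n(1)$ is the component containing $A_0$.

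Condition on the types and on all edges except those between types $0$ and $k$. Let $L$ be the size of the component of $A_0$ without those edges. Two outcomes each have conditional probability above $1/3$:

- With conditional probability $e^{-1}+o_{\mathbb P}(1)$, none of those edges is present, and $|C_n(1)|=L$.
- With conditional probability $1-e^{-\theta^2}+o_{\mathbb P}(1)$, one of them joins $A_0$ to $A_k$, and $|C_n(1)|\ge L+|A_k|$.

Whatever $a_n$ is, one of these outcomes forces $\big||C_n(1)|-a_n\big|\ge|A_k|/2$. Since $n_k\mu_k=n_k^{1-o(1)}$, the theorem follows. ∎

## References

1. S. Bhamidi, A. Budhiraja and A. Sakanaveeti, *Functional central limit theorems for microscopic and macroscopic functionals of inhomogeneous random graphs*, arXiv:2412.13672.
2. B. Bollobás, C. Borgs, J. Chayes and O. Riordan, *Percolation on dense graph sequences*, Ann. Probab. 38 (2010), 150–183.
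3. B. Bollobás, S. Janson and O. Riordan, *The phase transition in inhomogeneous random graphs*, Random Structures Algorithms 31 (2007), 3–122.
4. B. Bollobás, S. Janson and O. Riordan, *The cut metric, random graphs, and branching processes*, J. Stat. Phys. 140 (2010), 289–335.
5. D. Clancy Jr., *A central limit theorem for the giant in a stochastic block model*, arXiv:2501.01351.
6. D. Clancy Jr., *Fluctuations of the giant of Poisson random graphs*, arXiv:2501.01354.
7. N. Enriquez, G. Faraud and S. Lemaire, *The process of fluctuations of the giant component of an Erdős–Rényi graph*, arXiv:2311.07701.
8. T. G. Kurtz, *The optional sampling theorem for martingales indexed by directed sets*, Ann. Probab. 8 (1980), 675–681.
9. H. Ma and W. Sun, *Infinite dimensional Gaussian limits for the giant component of inhomogeneous random graphs*, arXiv:2611.11193.
10. P. Neal, *Multitype randomized Reed–Frost epidemics and epidemics upon random graphs*, Ann. Appl. Probab. 16 (2006), 1166–1189.
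11. G. Scalia-Tomba, *Asymptotic final-size distribution for some chain-binomial processes*, Adv. Appl. Probab. 17 (1985), 477–495.
12. T. Sellke, *On the asymptotic distribution of the size of a stochastic epidemic*, J. Appl. Probab. 20 (1983), 390–394.
13. V. E. Stepanov, *On the probability of connectedness of a random graph $\mathcal G_m(t)$*, Theory Probab. Appl. 15 (1970), 55–67.
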